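\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\theoremstyle{definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathbb O}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\IntQ}{\operatorname{Int}_{\Q}}
\DeclareMathOperator{\depth}{depth}
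\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cl}{Cl}

\title[Noetherian domains of polynomials in several variables]{Integrally closed Noetherian domains of polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the integrally closed Noetherian domains between $\Z[X_1,\dots,X_n]$ and $\Q[X_1,\dots,X_n]$ for every $n$. The case $n=1$ is due to Chang and Peruginelli, and rests on the fact that Krull domains are then Noetherian, which fails for $n\geq2$. Each of our rings consists of the integer-valued polynomials on a unique family of Noetherian Runge subsets $E_p$ of the $p$-adic unit polydiscs. A family occurs exactly when $\trdeg_\Q\Q(z)+\depth_zE_p\geq n$ at every point $z\in E_p$ and a global finiteness condition holds. For rings whose fibres modulo $p$ are Nagata or regular, we also determine all possible $p$-adic completions, by means of a variant of N\'eron--Popescu desingularization in which the dimension stays bounded. In particular, every family of regular $\F_p$-algebras of bounded transcendence degree is the family of fibres of such a domain.
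\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Chang and Peruginelli \cite{CP} described the integrally closed Noetherian domains between $\Z[X]$ and $\Q[X]$ as rings of integer-valued polynomials on finite unions of $p$-adic balls. Here we solve the same problem in any number of variables. In one variable, Heinzer's theorem \cite{Heinzer} identifies these rings with the Krull domains, so it is enough to list the discrete valuation rings involved. Already in two variables a Krull domain of this kind can fail to be Noetherian, and the Noetherian property turns out to be a matter of transcendence.

\subsection*{Main results}

From now on $n\geq1$ and $X=(X_1,\dots,X_n)$. For a prime $p$, let $k_p$ be an algebraic closure of $\F_p(t_1,t_2,\dots)$, and let $\OO_p$ be the valuation ring of the completed algebraic closure of $W(k_p)[1/p]$. This field contains $\C_p$, which is too small for our purposes (Remark \ref{Cp}). For $E\subseteq\OO_p^n$ put
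$$\IntQ(E,\OO_p)=\{f\in\Q[X]\mid f(E)\subseteq\OO_p\}.$$

A \emph{model} at $p$ is a Noetherian ring $B$, possibly zero, which is $p$-adically complete, $p$-torsion-free and integrally closed in $B[1/p]$. A tuple $x\in B^n$ is a \emph{system of coordinates} if $\Q[x]$ is dense in $B[1/p]$. In that case we call
$$E=\{\phi(x)\mid \phi\colon B\to\OO_p\text{ a ring homomorphism}\}\subseteq\OO_p^n$$
a (Noetherian) \emph{Runge set}. The set $E$ determines $(B,x)$, and the point $z=\phi(x)$ determines $\phi$ (Lemma \ref{dictionary}). We may therefore define the \emph{reduction} $\widetilde E=\Spec B/pB$, and define $\depth_zE$ as the depth of $B[1/p]$ at the prime $\ker\phi$. We call $E$ \emph{admissible} if
\begin{equation}\tag{T}\label{T}
\trdeg_\Q\Q(z)+\depth_zE\geq n\qquad\text{for every }z\in E.
\end{equation}

\begin{ThmIntro}\label{A}
A ring $R$ with $\Zp[X]\subseteq R\subseteq\Q[X]$ is an integrally closed Noetherian domain if and only if $R=\IntQ(E,\OO_p)$ for an admissible Runge set $E\subseteq\OO_p^n$. This set is unique, and its model $B$ is the $p$-adic completion of $R$. Moreover:
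\begin{enumerate}
\item[\upshape(a)] if $\widetilde E$ has $m\geq1$ irreducible components, and $d$ is the greatest common divisor of their multiplicities, then $\Cl(R)\cong\Z/d\Z\oplus\Z^{m-1}$;
\item[\upshape(b)] $R$ is a UFD if and only if $\widetilde E$ is empty or integral;
\item[\upshape(c)] $R$ is regular if and only if $B$ is regular.
\end{enumerate}
\end{ThmIntro}

\begin{ThmIntro}\label{B}
A ring $R$ with $\Z[X]\subseteq R\subseteq\Q[X]$ is an integrally closed Noetherian domain if and only if $R=\bigcap_p\IntQ(E_p,\OO_p)$, where the $E_p\subseteq\OO_p^n$ are admissible Runge sets such that:
\begin{enumerate}
\item[$(\ast)$] whenever $g_1,\dots,g_c\in\Z[X]$ form a regular sequence in $\Q[X]$, there are only finitely many $p$ for which $g_1,\dots,g_c$ all vanish at a point of the scheme $\widetilde E_p$ whose local ring has depth less than $c$.
\end{enumerate}
The sets $E_p$ are unique, and $\Cl(R)\cong\bigoplus_{E_p\neq\emptyset}(\Z/d_p\Z\oplus\Z^{m_p-1})$, with $d_p,m_p$ as in Theorem \ref{A}.
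\end{ThmIntro}

For $n=1$, condition \eqref{T} says that points of depth zero are transcendental, and $(\ast)$ is the finite character condition. These are the two conditions of \cite[Theorems A and B]{CP}. By uniqueness, the admissible Runge sets are then the polynomial hulls of the unions of balls found there.

The third theorem describes the sets to which Theorems \ref{A} and \ref{B} apply. An \emph{analytic polyhedron} is a set
\begin{equation}\label{polyhedron}
\{z\in\OO_p^n\mid f(z)\in\OO_p^s,\ G_1(z,f(z))=\dots=G_l(z,f(z))=0\},
\end{equation}
where $f\in\Q[X]^s$ and the $G_i\in\Z_p\langle X,Y_1,\dots,Y_s\rangle$ are restricted power series. The \emph{transcendence degree} of an $\F_p$-algebra is the supremum of the transcendence degrees of its residue fields.

\begin{ThmIntro}\label{C}
\begin{enumerate}
\item[\upshape(a)] The Runge sets with reduction of finite type over $\F_p$ are exactly the analytic polyhedra. For them it suffices to test \eqref{T} at points with coordinates in $\overline{\Q}_p$.
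\item[\upshape(b)] For every Runge set $E$, the translate $a+E$ is an admissible Runge set for a dense set of $a\in\Z_p^n$.
\item[\upshape(c)] Let $B$ be a model such that $B/pB$ is Nagata (for instance excellent) or regular. Then $B$ is the $p$-adic completion of an integrally closed Noetherian domain between $\Zp[X]$ and $\Q[X]$, for some $n$, if and only if $B/pB$ has finite transcendence degree. In this case, for all large $n$, the systems of coordinates form a dense $G_\delta$ subset of $B^n$.
\end{enumerate}
\end{ThmIntro}

Any family of local data can be made to satisfy $(\ast)$ by affine changes of variables (Proposition \ref{glue}). As a result, every family of regular $\F_p$-algebras of bounded transcendence degree occurs as the family of fibres $R/pR$ (Theorem \ref{fibres}). This explains why general Noetherian reductions must be allowed in the definition of a Runge set.

Theorems \ref{A} and \ref{B} carry no hypothesis on $R$. The hypothesis in Theorem \ref{C}(c) cannot be omitted (Example \ref{unbounded}). When the reduction is neither Nagata nor regular, we do not know an intrinsic criterion for a model to have coordinates.

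\medskip\noindent\textbf{Example.} Let $p$ be odd, $a\in p\Z$, and
$$E_a=\{(z,\exp z)\mid z\in a+p^2\OO_p\}.$$
This is a Runge set with model $\Z_p\langle T\rangle$ and coordinates $(a+p^2T,\exp(a+p^2T))$. These coordinates are algebraically independent, so $R_a=\IntQ(E_a,\OO_p)$ is the intersection of $\Q[X_1,X_2]$ with one DVR, and is a Krull domain. The depth at each $\overline\Q_p$-point is $1$, so $R_a$ is Noetherian exactly when $E_a$ has no point with both coordinates algebraic. Mahler \cite{Mahler} proved that $\exp z$ is transcendental for every nonzero algebraic $z$ in the disc of convergence. Hence $R_p$ is a regular Noetherian UFD, while the Krull domain $R_0$, which has the same completion, is not Noetherian.

\subsection*{Context and previous work}

\emph{One variable.} Integrally closed rings between $\Z[X_1]$ and $\Q[X_1]$ were studied by Loper and Tartarone \cite{LT}. The Dedekind domains among them were classified by Peruginelli \cite{Per}, and the Noetherian ones in \cite{CP}. For class groups, see also \cite{Chang,AP}. We do not reprove the description of the one-variable sets by balls. Our class group formula is the same as in these papers, and has the same source in Nagata's theorem.

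\emph{Higher dimension.} Dutta, Gupta and Onoda \cite{DGO} give criteria for finite generation and for the Noetherian property, as well as non-Noetherian Krull domains, in one variable over a two-dimensional complete local base. We know of no earlier classification for $n\geq2$. The equivalence of (1) and (2) in Proposition \ref{criterion} is a variant of the Noetherian Flatness Theorem of Heinzer, Rotthaus and Wiegand \cite{HRW}, and that idea is theirs. Theorem \ref{C}(b) is an analogue of the homological Kleiman--Bertini theorem \cite{MS}.

\emph{Desingularization.} Popescu's theorem \cite{Popescu} approximates a regular ring by smooth algebras, with no control on their dimension. The main step towards Theorem \ref{C}(c) is Proposition \ref{bounded}, which bounds the dimension in terms of the transcendence degree. Its proof uses Popescu's theorem, and follows the pattern of working separately away from a hypersurface and modulo a power of its equation, as in \cite{Elkik,Popescu}. The resulting coordinates play the role of the generic elements of closed subfields of $\C_p$ found by Iovi\c t\u a and Zaharescu \cite{IZ}.

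\subsection*{Outline of the paper}

Section \ref{prelim} collects the results we quote. Section \ref{runge} relates Runge sets to rings of polynomials, and Section \ref{coordinates} constructs coordinates. Section \ref{local} treats one prime and completes the proofs of Theorems \ref{A} and \ref{C}. Section \ref{global} proves Theorem \ref{B} and constructs domains with prescribed fibres. A reader interested only in Theorems \ref{A} and \ref{B} may skip Section \ref{coordinates}.

\section{Preliminaries}\label{prelim}

\subsection{Depth and flatness}

Let $T$ be a Noetherian ring. For an ideal $J$ one has $\grade(J,T)=\min\{\depth T_\fP\mid\fP\supseteq J\}$, which is $\infty$ if $J=T$. For primes $\fP\subseteq\fP'$, Ischebeck's lemma \cite[Theorem 17.1]{Mat} gives
\begin{equation}\label{ischebeck}
\depth T_{\fP'}\leq\depth T_\fP+\hgt(\fP'/\fP).
\end{equation}
Let $F_\bullet$ be a finite complex of finite free $T$-modules in degrees $\geq0$. Let $J_i$ be the ideal of minors of $F_i\to F_{i-1}$ of size $\sum_{j\geq i}(-1)^{j-i}\operatorname{rank}F_j$. The Buchsbaum--Eisenbud criterion \cite[Theorem 1.4.13]{BH} says that $F_\bullet$ is acyclic if and only if $\grade(J_i,T)\geq i$ for all $i\geq1$.

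\begin{Lem}\label{flat}
A Noetherian $\Q[X]$-algebra $T$ is flat if and only if $\depth T_\fP\geq\hgt(\fP\cap\Q[X])$ for all primes $\fP$ of $T$.
\end{Lem}
\begin{proof}
Flat local maps preserve regular sequences, which gives necessity. Conversely, the inequalities give $\grade(JT,T)\geq\hgt J$ for every proper ideal $J$ of $\Q[X]$. By the acyclicity criterion, a finite free resolution of a finite $\Q[X]$-module remains acyclic after tensoring with $T$.
\end{proof}

\subsection{Smooth algebras and numbers of generators}\label{quoted}

We use four results.
\begin{itemize}
\item (Popescu \cite{Popescu}) Let $A$ be $\F_p$ or $\Zp$, and let $\Lambda$ be a Noetherian flat $A$-algebra with regular fibres. Every map to $\Lambda$ from a finitely generated $A$-algebra factors through a smooth $A$-algebra.
\item (Kronecker) In a Noetherian ring of dimension at most $r$, every ideal contains an ideal with the same radical generated by $r+1$ elements.
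\item (Forster \cite{Forster}) Over such a ring, a finite module locally generated by $l$ elements is generated by $r+l$ elements.
\item (Generic projection, see \cite{Srinivas}) Let $Y\subseteq\mathbb A^M_\Q$ be a smooth closed subscheme of dimension at most $m$, and let $n\geq2m+1$. A general linear map $\mathbb A^M\to\mathbb A^n$ restricts to a closed immersion of $Y$.
\end{itemize}

\subsection{Complete rings}

A $p$-adically complete ring $B$ with $B/pB$ Noetherian is Noetherian. If in addition $B$ is $p$-torsion-free and $B/pB$ is reduced, then $B$ is a model. If $B/pB$ is regular, then such a $B$ is regular as well.

Let $V$ be a DVR of characteristic zero with uniformizer $p$. Any homomorphism from $V/pV$ to the residue field of a complete local ring lifts to $V$ \cite[Theorem 29.2]{Mat}. A complete DVR of mixed characteristic is finite over its Cohen ring. Therefore, if its residue field is countable of characteristic $p$, it admits an injective local homomorphism to $\OO_p$.

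A Noetherian $\F_p$-algebra of finite transcendence degree $d$ is countable and has dimension at most $d$. An $\F_p$-algebra is \emph{$F$-finite} if its Frobenius map is finite.

\begin{Lem}\label{lift}
\begin{enumerate}
\item[\upshape(1)] A regular $\F_p$-algebra $C$ which is countable or $F$-finite is isomorphic to $\Lambda/p\Lambda$ for some model $\Lambda$.
\item[\upshape(2)] Let $B$ be a model such that $B/pB$ is Nagata of finite transcendence degree. Then $B$ is a quotient of a finite-dimensional model $\Lambda$ with $\Lambda/p\Lambda$ regular.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) By Popescu's theorem, the cotangent complex of $C/\F_p$ is the flat module $\Omega_C$ in degree zero. If $C$ is $F$-finite, then $\Omega_C$ is finite, hence projective. If $C$ is countable, then $\Omega_C$ is countably presented, hence of projective dimension at most one \cite{Jensen}. The obstruction to extending a flat lift of $C$ from $\Z/p^k$ to $\Z/p^{k+1}$ lies in $\operatorname{Ext}^2_C(\Omega_C,C)=0$ \cite[III.2]{Illusie}. Take the inverse limit of successive lifts.

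(2) For each prime $\fq$ of $C=B/pB$, the fraction field of $C/\fq$ is $F$-finite, because it has finite transcendence degree. Since $C$ is Nagata, $C/\fq$ is $F$-finite. A prime filtration of $C$ shows that $C$ is $F$-finite. By Gabber \cite[Remark 13.6]{Gabber}, $C$ is a quotient of an $F$-finite regular ring $C'$, and $C'$ has finite dimension \cite{Kunz}. Let $\Lambda$ lift $C'$. The obstructions to lifting $\Lambda\to B/pB$ to the rings $B/p^kB$ lie in $\operatorname{Ext}^1_{C'}(\Omega_{C'},C)=0$ \cite[III.2]{Illusie}. We obtain a map $\Lambda\to B$, which is onto by completeness.
\end{proof}

\section{Runge sets}\label{runge}

\subsection{Runge sets and rings of polynomials}

By iteration, $x\in B^n$ is a system of coordinates if and only if $B\subseteq\Q[x]+pB$. Every ring homomorphism $B\to\OO_p$ is $p$-adically continuous, so it is determined by the image of a system of coordinates.

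\begin{Lem}\label{dictionary}
Let $E$ be the Runge set of $(B,x)$, and let $R=\IntQ(E,\OO_p)$. Then:
\begin{enumerate}
\item[\upshape(1)] $R=\{f\in\Q[X]\mid f(x)\in B\}$, and $R/p^kR\cong B/p^kB$ for all $k$;
\item[\upshape(2)] $E=\{z\in\OO_p^n\mid f(z)\in\OO_p\text{ for all }f\in R\}$.
\end{enumerate}
Thus each of $E$, $R$ and $(B,x)$ determines the other two.
\end{Lem}
\begin{proof}
Put $R'=\{f\in\Q[X]\mid f(x)\in B\}$, so that $R'\subseteq R$. The map $R'/p^kR'\to B/p^kB$ is injective by definition and surjective by density. In particular $B/pB$ is countable.

Let $P$ be an associated prime of $B/pB$. We claim that $B_P$ is a DVR. There is $y\in B_P[1/p]\setminus B_P$ with $yPB_P\subseteq B_P$. If $yPB_P\subseteq PB_P$, then $y$ is integral over $B_P$, which is impossible. So $PB_P$ is invertible, and the claim follows.

Suppose that $f(x)\notin B$. The modules $B[1/p]/B$ and $B/pB$ have the same associated primes, so $f(x)\notin B_P$ for some such $P$. Embedding the completion of $B_P$ in $\OO_p$, we get $\phi\colon B\to\OO_p$ with $f(\phi(x))\notin\OO_p$. Hence $R=R'$, proving (1).

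If $z$ lies in the right side of (2), evaluation at $z$ extends from $R$ to its completion $B$. Thus $z\in E$. The other inclusion is clear.
\end{proof}

\begin{Lem}\label{completion}
Let $R$ be an integrally closed Noetherian domain between $\Zp[X]$ and $\Q[X]$. Then $R=\IntQ(E,\OO_p)$ for a Runge set $E$.
\end{Lem}
\begin{proof}
Let $B$ be the $p$-adic completion of $R$, and let $x$ be the image of $X$. Then $B$ is Noetherian and $p$-torsion-free, $\Q[x]$ is dense in $B[1/p]$, and $R=\{f\mid f(x)\in B\}$. By Lemma \ref{dictionary}, it remains to see that $B$ is integrally closed in $B[1/p]$.

Since $B[1/p]=\Q[x]+B$, it suffices to consider an element $f(x)$ satisfying $f(x)^k+\sum_i b_if(x)^{k-i}=0$ with $b_i\in B$. If $r_i\in R$ approximates $b_i$ closely enough, then $f^k+\sum_ir_if^{k-i}$ maps into $B$, and so lies in $R$. Hence $f$ is integral over $R$, and $f\in R$.
\end{proof}

\subsection{Analytic polyhedra}

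\begin{Prop}\label{affinoid}
A set $E\subseteq\OO_p^n$ is a Runge set with reduction of finite type over $\F_p$ if and only if it is an analytic polyhedron. In this case $B[1/p]$ is a reduced affinoid $\Q_p$-algebra.
\end{Prop}
\begin{proof}
Let $E$ be the set \eqref{polyhedron}. Let $\mathcal A$ be the reduced quotient of
$$\Q_p\langle X,Y\rangle/(Y-f(X),G_1,\dots,G_l),$$
let $B_0$ be the image of $\Z_p\langle X,Y\rangle$ in $\mathcal A$, and let $B$ be the integral closure of $B_0$ in $\mathcal A$. As $\mathcal A$ is reduced and $\Q_p$ is discretely valued, $B$ is finite over $B_0$ \cite[\S6.3.4 and \S6.4.1]{BGR}. So $B$ is a model and $B/pB$ is finitely generated. The image of $X$ is a system of coordinates because $Y=f(X)$ in $\mathcal A$. Homomorphisms $B_0\to\OO_p$ correspond to points of $E$, and each extends uniquely to $B$.

Conversely, suppose that $B/pB$ is finitely generated. By Lemma \ref{dictionary} we may take generators $f_1(x),\dots,f_s(x)$ with $f_i\in\IntQ(E,\OO_p)$. The map $\Z_p\langle X,Y\rangle\to B$ sending $(X,Y)$ to $(x,f(x))$ is onto by completeness. Generators $G_i$ of its kernel present $E$ in the form \eqref{polyhedron}.
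\end{proof}

\section{Existence of coordinates}\label{coordinates}

\subsection{Desingularization in bounded dimension}

Call a subring $G$ of a $\Zp$-algebra \emph{$m$-small} if it is the image of a smooth $\Zp$-algebra $S$ of relative dimension at most $m$. Three properties will be used.
\begin{enumerate}
\item[(S1)] The ring generated by an $m$-small and an $m'$-small subring is $(m+m')$-small. In particular $G[y_1,\dots,y_k]$ is $(m+k)$-small.
\item[(S2)] Every ideal of $G$ contains an ideal with the same radical generated by $m+2$ elements.
\item[(S3)] For homomorphisms $\sigma,\sigma'\colon G\to D$, the ideal generated by all $\sigma(g)-\sigma'(g)$ is generated by $3m+2$ elements.
\end{enumerate}
For (S1) take a tensor product, and for (S2) use Kronecker's theorem. The ideal in (S3) is extended from the ideal of the diagonal in $S\otimes S$. That ideal is locally generated by $m+1$ elements and $\dim(S\otimes S)\leq2m+1$, so Forster's theorem applies.

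\begin{Prop}\label{bounded}
For all $r,d\geq0$ there is an integer $m=m(r,d)$, independent of $p$, with the following property. Let $\Lambda$ be a Noetherian flat $\Zp$-algebra of dimension at most $r$ with regular fibres. Let $I$ be an ideal such that $p\in\sqrt I$ and $\Lambda/\sqrt I$ has transcendence degree at most $d$. Then every finite set $F\subseteq\Lambda$ is contained in $G+I$ for some $m$-small subring $G$.
\end{Prop}

We begin by separating finitely many primes. A polynomial ring in boundedly many variables cannot do this, because it has only boundedly many $\F_p$-points. We use surfaces of Danielewski type instead.

\begin{Lem}\label{separate}
Let $\fq_1,\dots,\fq_l$ be pairwise incomparable primes containing $p$ in a $\Zp$-algebra $\Lambda$. There is a $4$-small subring $G_0$ such that the primes $\fq_j\cap G_0$ are pairwise incomparable.
\end{Lem}
\begin{proof}
Order the primes so that $\fq_j$ is maximal exactly when $j\leq k$. For $j>k$ choose $\theta_j\in\bigcap_{i\neq j}\fq_i$ whose image in $\Lambda/\fq_j$ is a nonzero nonunit. This image is transcendental over $\F_p$. Put $\theta=\sum_{j>k}\theta_j$ and $\theta'=\sum_{j>k}\theta_j^{\,j}$. For $i,j>k$, the element $\theta'-\theta^j$ lies in $\fq_i$ if and only if $i=j$.

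The ideals $\fc_0=\bigcap_{j>k}\fq_j$ and $\fc_j=\fq_j$ $(1\leq j\leq k)$ are pairwise comaximal. Choose successively $f_j\in\fc_j$ with $f_j\equiv1$ modulo $f_0\cdots f_{j-1}\fc_{j+1}\cdots\fc_k$. The $f_j$ are pairwise comaximal. Put $\tau=f_0\cdots f_k$. For $1\leq j\leq k$ choose $\epsilon_j$ congruent to $1$ modulo $f_j$ and to $0$ modulo the other $f_i$. It is idempotent modulo $\tau$.

Start from $e'_{k+1}=0$. For $j=k,\dots,1$, Hensel's lemma gives $e'_j\equiv\epsilon_j\pmod\tau$ with
$$e'_j(1-e'_j)\equiv\tau e'_{j+1}\pmod{\tau^{k+1}}.$$
Put $e_1=e_1'$. If $e_j\equiv e_j'\pmod{\tau^{k+2-j}}$, then $e_j(1-e_j)=\tau e_{j+1}$ for some $e_{j+1}\equiv e'_{j+1}\pmod{\tau^{k+1-j}}$. We thus obtain a homomorphism to $\Lambda$ from
$$\Zp[T,E_1,\dots,E_{k+1}]/\bigl(E_j(1-E_j)-TE_{j+1}\mid 1\leq j\leq k\bigr).$$
This algebra is smooth of relative dimension $2$. Indeed, where $T\neq0$ the Jacobian minor in $E_2,\dots,E_{k+1}$ is $(-T)^k$. Where $T=0$ the minor in $E_1,\dots,E_k$ is $\prod(1-2E_j)=\pm1$.

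For $j\leq k$, the element $e_j$ is $1$ modulo $\fq_j$ and $0$ modulo every other $\fq_i$. So $G_0=\Zp[\tau,e_1,\dots,e_{k+1},\theta,\theta']$ has the required property.
\end{proof}

\begin{Lem}\label{generic}
Let $\Lambda,I,F$ be as in Proposition \ref{bounded}, with $I\neq\Lambda$. There are a $(d+r+7)$-small subring $G$ and an element $t\in G$, lying in no minimal prime of $I$, such that $tF\subseteq G+I$.
\end{Lem}
\begin{proof}
Let $\fq_1,\dots,\fq_l$ be the minimal primes of $I$, and let $Q_j=(\Lambda/I)_{\fq_j}$. Since $\Lambda$ is regular, the maximal ideal of the Artinian ring $Q_j$ is generated by an $r$-tuple $\pi$. The residue field of $Q_j$ is the union of an increasing sequence of finitely generated fields $\kappa_i$. Each $\kappa_i$ is separably generated over $\F_p$, and so is generated by $d+1$ elements.

Lift the inclusions of the $\kappa_i$ to their Cohen rings $V_i$. The limit $V=\varinjlim V_i$ is a DVR with uniformizer $p$, and there is a map $V\to Q_j$ inducing the identity on residue fields. Then $Q_j$ is generated by $\pi$ over $V$, so the image of $F$ lies in the subring generated by $\pi$ and some $V_i$. If $\eta\in V_i^{d+1}$ lifts generators of $\kappa_i$, then the localization of $\Z[\eta]$ at the center of $V_i$ maps onto $V_i/p^NV_i$ for every $N$. We conclude that there is $y_j\in Q_j^{d+r+1}$ such that each element of the image of $F$ has the form $a/a'$, with $a,a'\in\Z[y_j]$ and $a'$ a unit of $Q_j$.

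The product $\prod_jQ_j$ is the semilocalization of $\Lambda/I$ at the $\fq_j$. So we can write $(y_j)_j=y/w$, with $y\in\Lambda^{d+r+1}$ and $w\notin\bigcup\fq_j$. Let $G_1=G_0[y,w]$, with $G_0$ as in Lemma \ref{separate}. Put $\fg_j=\fq_j\cap G_1$ and $\Sigma=G_1\setminus\bigcup\fg_j$.

The $\fg_j$ give distinct maximal ideals of $\Sigma^{-1}G_1$, and the kernel of $\Sigma^{-1}G_1\to Q_j$ contains a power of $\fg_j$. The image of this map is therefore that of $(G_1)_{\fg_j}$, and contains the image of $F$. By the Chinese remainder theorem, the image of $\Sigma^{-1}G_1$ in $\prod_jQ_j$ contains the image of $F$. Hence $w'w''F\subseteq w'G_1+I$ for some $w''\in\Sigma$ and $w'\in\Lambda\setminus\bigcup\fq_j$. Take $G=G_1[w']$ and $t=w'w''$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
We find a bound $m_s$, depending only on $r,d,s$, for the ideals with $\dim\Lambda/I\leq s$. For $I=\Lambda$ take $m_{-1}=0$. Suppose that $m_{s-1}$ is known and $\dim\Lambda/I=s$. By Kronecker's theorem we may shrink $I$ and assume $I=(u_0,\dots,u_r)$.

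Take $G$ and $t$ from Lemma \ref{generic}, and adjoin the $u_i$ to $G$. Then $G$ is $m'$-small, with $m'=d+2r+8$. For $b\in F$ write
\begin{equation}\label{relation}
tb=g_b+\sum_iu_ic_{b,i},\qquad g_b\in G,\quad c_{b,i}\in\Lambda.
\end{equation}
Let $A$ be generated over $G$ by $F$ and the $c_{b,i}$. Choose $K\geq2$ with $(I:t^K)=(I:t^{K-1})$, and put $\fa=I+t^K\Lambda$. Note that $\dim\Lambda/\fa<s$.

By Popescu's theorem, the inclusion of $A$ factors as $A\to A_1\to\Lambda$ with $A_1$ smooth. Apply the induction hypothesis to $\fa$ and to the images of a finite set of generators of $A_1$. We get an $(m_{s-1}+m')$-small subring $D\supseteq G$ such that $A_1$ maps into $D+\fa$. With $H=D\cap\fa$, this defines a homomorphism $A_1\to D/H$.

By (S2) there is an ideal $H_1\subseteq H$ with the same radical, generated by $m_{s-1}+m'+2$ elements. Since $A_1$ is smooth and $H/H_1$ is nilpotent, our homomorphism lifts to $A_1\to D/H_1$. Let $\sigma\colon A\to D/H_1$ be the composite. On $G$, it agrees modulo $H$ with the natural map. By (S3), it agrees with the natural map modulo an ideal $H_2$, where $H_1\subseteq H_2\subseteq H$ and $H_2$ is generated by $m_{s-1}+4m'+4$ elements.

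Write each of these generators as a $\Lambda$-linear combination of $u_0,\dots,u_r,t^K$, and adjoin all the coefficients to $D$. The resulting ring $G'$ is $m_s$-small, where
$$m_s=m_{s-1}+m'+(r+2)(m_{s-1}+4m'+4).$$
Moreover $H_2\subseteq(u,t^K)G'$. So $\sigma$ induces a homomorphism
$$\rho\colon A\longrightarrow G'/(u,t^K)G'.$$
It is the natural map on $G$, and its composite with the map to $\Lambda/\fa$ is the natural map on $A$.

Let $b\in F$, and let $b'\in G'$ represent $\rho(b)$. Then $b'\equiv b\pmod\fa$. Applying $\rho$ to \eqref{relation} gives $g_b\equiv tb'\pmod{(u,t^K)G'}$. Hence $g_b\equiv tb''\pmod I$ for some $b''\in b'+t^{K-1}G'$. It follows that $t(b-b'')\in I$, and that $b-b''\equiv t^{K-1}v\pmod I$ for some $v\in\Lambda$. Then $t^Kv\in I$, so $t^{K-1}v\in I$ by the choice of $K$. Therefore $b\in G'+I$, and we may take $m=m_r$.
\end{proof}

\subsection{Generic tuples are coordinates}

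\begin{Thm}\label{baire}
Let $B$ be a model such that $B/pB$ has transcendence degree at most $d$. Suppose that $B$ is a quotient of a model $\Lambda$ with $\dim\Lambda\leq r$ and $\Lambda/p\Lambda$ regular. If $n\geq2m(r,d)+1$, the systems of coordinates form a dense $G_\delta$ subset of $B^n$.
\end{Thm}
\begin{proof}
For $b\in B$, the set
$$U_b=\{x\in B^n\mid f(x)\in b+pB\text{ for some }f\in\Q[X]\}$$
is open and depends only on $b$ modulo $p$. The systems of coordinates form the intersection of these countably many sets. By Baire's theorem it suffices to prove that each $U_b$ is dense.

Let $x^0\in B^n$ and $N\geq1$. Apply Proposition \ref{bounded} to the kernel of $\Lambda\to B/p^NB$. We get a smooth $\Zp$-algebra $S$ of relative dimension at most $m(r,d)$, a map $\psi\colon S\to B$, and elements $\xi\in S^n$, $\beta\in S$ with $\psi(\xi)\equiv x^0$ and $\psi(\beta)\equiv b$ modulo $p^N$.

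Let $s=(s_1,\dots,s_M)$ generate $S$, and embed $\Spec S[1/p]$ in $\mathbb A_\Q^{n+M}$ by $(\xi,s)$. Apply generic projection, and multiply the matrix of the projection by the inverse of its first $n\times n$ block. We find that $\Q[\xi+Ls]=S[1/p]$ for all $L$ in a dense Zariski open set of $n\times M$ matrices. Such an $L$ can be chosen with entries in $p^N\Z$. Then $x=\psi(\xi+Ls)$ is congruent to $x^0$ modulo $p^N$, and $\psi(\beta)\in\Q[x]$. So $x\in U_b$.
\end{proof}

\begin{Ex}\label{unbounded}
We construct a model whose reduction is a domain of transcendence degree $1$, and which has no coordinates for any $n$.

Let $O=\Zp[t]$, and let $q_1,q_2,\ldots\in O$ be monic with distinct irreducible reductions. Choose primes $\ell_1<\ell_2<\cdots$ with $\ell_k>p^{\deg q_j}$ for $j\leq k$. Put
$$D_k=O+q_kO[s_k]\subseteq O[s_k],\qquad\text{where }s_k^{\ell_k}=q_k.$$
Then $D_k$ is free of rank $\ell_k$ over $O$, and \'etale where $q_k$ is invertible. The ring $D_k/q_kD_k$ is the trivial square-zero extension of $O/q_kO$ by a free module of rank $\ell_k-1$. Let $\Gamma$ be the tensor product of all the $D_k$ over $O$. As the $\ell_k$ are distinct primes, $\Gamma/p\Gamma$ is a domain, integral over $\F_p[t]$.

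For $k>j$, every element of the field $O/(p,q_j)$ is an $\ell_k$-th power. So we can choose a maximal ideal $\fm_j$ of $\Gamma$ over $(p,q_j)$ with finite residue field. Let $\Gamma'$ be the localization of $\Gamma$ at the complement of $\bigcup_j\fm_j$.

The $\fm_j$ give the only nonzero primes of $\Gamma'/p\Gamma'$. Indeed, any other maximal ideal of $\Gamma/p\Gamma$ already differs from all the $\fm_j$ in some finite partial tensor product. That ring is an affine curve over $\F_p$, so its Picard group is finite and each of its maximal ideals is the radical of a principal ideal. A generator becomes a unit in $\Gamma'/p\Gamma'$.

Since $\Gamma_{\fm_j}$ is ind-\'etale over $D_j$, the ideal $\fm_j\Gamma'/p\Gamma'$ is generated by the $q_js_j^i$ with $0\leq i<\ell_j$. By Cohen's theorem $\Gamma'/p\Gamma'$ is Noetherian, so the $p$-adic completion $B$ of $\Gamma'$ is a model. The ring $B[1/p]/(q_j)$ is a finite local $\Q_p$-algebra of embedding dimension $\ell_j-1$. A system of $n$ coordinates would generate a dense $\Q_p$-subalgebra of it, hence all of it. Thus $n\geq\ell_j-1$ for all $j$, which is impossible.

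We do not know whether every model has coordinates if its reduction has finite transcendence degree and the embedding dimensions of $B[1/p]$ are bounded.
\end{Ex}

\section{Noetherian domains between $\Zp[X]$ and $\Q[X]$}\label{local}

\subsection{The transcendence criterion}

\begin{Prop}\label{criterion}
Let $E$ be the Runge set of $(B,x)$, and let $R=\IntQ(E,\OO_p)$. The following conditions are equivalent:
\begin{enumerate}
\item[\upshape(1)] $R$ is Noetherian;
\item[\upshape(2)] the map $\Q[X]\to B[1/p]$, $X\mapsto x$, is flat;
\item[\upshape(3)] $E$ is admissible;
\item[\upshape(4)] the inequality in \eqref{T} holds at the points $\phi(x)$ for which $\ker\phi$ generates a maximal ideal of $B[1/p]$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1)$\Rightarrow$(2). By Lemma \ref{dictionary}, $B$ is the completion of $R$, so it is flat over $R$.

(2)$\Rightarrow$(1). Recall that $R/pR=B/pB$, and that $p$ is a nonzerodivisor on $R$ and $B$. So $\Tor_i^R(M,B)=0$ for $i>0$ whenever $pM=0$, and hence whenever $M$ is $p$-power torsion. By (2) the same vanishing holds if $p$ is invertible on $M$. The kernel and cokernel of $M\to M[1/p]$ are $p$-power torsion, so the vanishing holds for all $M$. Thus $B$ is flat over $R$, and the Noetherian ring $B\times\Q[X]$ is faithfully flat over $R$. Therefore $R$ is Noetherian.

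(2)$\Rightarrow$(3)$\Rightarrow$(4). For $z=\phi(x)$, the prime of $\Q[X]$ vanishing at $z$ has height $n-\trdeg_\Q\Q(z)$. Apply Lemma \ref{flat}.

(4)$\Rightarrow$(2). Put $T=B[1/p]$, and suppose that $T$ is not flat. By Lemma \ref{flat} there is a prime $\fP$ of $T$ which is maximal subject to
$$\depth T_\fP<\hgt(\fP\cap\Q[X]).$$
The domain $B'=B/(\fP\cap B)$ is $p$-adically complete, and $p\neq0$ in $B'$.

Suppose that $B'$ has a maximal ideal of height at least $2$. It contains $p$, and it contains an element $b$ outside the minimal primes of $pB'$. Choose $f\in R$ with $f(x)\equiv b\pmod{pB'}$. Then $f(x)$ is a nonzero nonunit of $B'$. A minimal prime over it has height one and does not contain $p$. This gives a prime $\fP'\supset\fP$ of $T$ with $\hgt(\fP'/\fP)=1$ and $f(x)\in\fP'\setminus\fP$. By \eqref{ischebeck},
$$\depth T_{\fP'}\leq\depth T_\fP+1<\hgt(\fP\cap\Q[X])+1\leq\hgt(\fP'\cap\Q[X]),$$
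contrary to the choice of $\fP$.

So $\dim B'=1$. Then $B'/pB'$ is Artinian, $B'$ is a complete local domain, and $\fP$ is maximal. The normalization of $B'$ is a complete DVR with countable residue field, so it embeds in $\OO_p$. Hence $\fP\cap B=\ker\phi$ for some $\phi$, and (4) fails at $\phi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Every ring $\IntQ(E,\OO_p)$ is integrally closed, since $\Q[X]$ and $\OO_p$ are. The equivalence and the uniqueness now follow from Lemmas \ref{dictionary} and \ref{completion} and Proposition \ref{criterion}.

The height-one primes $P_1,\dots,P_m$ of $R$ containing $p$ correspond to the irreducible components of $\widetilde E=\Spec R/pR$. The multiplicity $e_j$ of the $j$-th component is the valuation of $p$ in $R_{P_j}$. Since $R[1/p]=\Q[X]$ is a UFD, the $P_j$ generate $\Cl(R)$. The relations are the divisors of the units of $\Q[X]$, that is, of the nonzero rational numbers. So $\Cl(R)\cong\Z^m/\Z(e_1,\dots,e_m)$, which gives (a). Part (b) follows, because $R/pR$ has no embedded primes.

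For (c), the ring $R[1/p]$ is regular, and every maximal ideal of $B$ contains $p$. At corresponding maximal ideals containing $p$, the rings $R$ and $B$ have the same completion.
\end{proof}

\subsection{Admissible translates}

\begin{proof}[Proof of Theorem \ref{C}]
(a) This follows from Propositions \ref{affinoid} and \ref{criterion}, since the residue fields at maximal ideals of an affinoid $\Q_p$-algebra are finite over $\Q_p$.

(b) Let $E$ come from $(B,x)$, and put $T=B[1/p]$. For $a\in\Z_p^n$, the tuple $x+a$ is a system of coordinates with Runge set $a+E$, because the closure of $\Q[x+a]$ contains $\Q_p$.

Suppose that $a_1,\dots,a_{i-1}$ have been chosen so that $T$ is flat over $S=\Q[X_1,\dots,X_{i-1}]$ through $X_j\mapsto x_j+a_j$. The ring $S$ has countably many primes $\fq$, and each Noetherian fibre $T\otimes_S\kappa(\fq)$ has finitely many associated primes. The residue field at each of these contains $\Q_p$, and has only countably many elements algebraic over $\kappa(\fq)$. So for all but countably many $a_i\in\Z_p$, the element $x_i+a_i$ is transcendental over $\kappa(\fq)$ in all these fields, for all $\fq$.

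For such $a_i$, each fibre $T\otimes_S\kappa(\fq)$ is torsion-free, hence flat, over $\kappa(\fq)[X_i]$. By the fibrewise flatness criterion, $T$ is flat over $S[X_i]$. After $n$ steps, Proposition \ref{criterion} shows that $a+E$ is admissible. Only countably many values were excluded at each step, so these $a$ are dense.

(c) Any $n+1$ elements of a ring $R\subseteq\Q[X]$ satisfy a relation given by a primitive polynomial over $\Z$. So $R/pR$ has transcendence degree at most $n$, and the condition is necessary.

Conversely, assume that $B/pB$ has finite transcendence degree. Theorem \ref{baire} applies, with $\Lambda=B$ in the regular case and with $\Lambda$ from Lemma \ref{lift}(2) in the Nagata case. So $B$ has a dense $G_\delta$ set of coordinates for all large $n$. By (b) we can translate a system of coordinates to make its Runge set admissible, and Theorem \ref{A} gives the domain.
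\end{proof}

In the plane, the criterion takes a form very close to that of \cite{CP}. The affinoid algebra of the domain $\Pi=\{z\in\OO_p^2\mid f(z)\in\OO_p^s\}$ is regular of pure dimension $2$. So an analytic polyhedron $E\subseteq\Pi$ is the disjoint union of some connected components of $\Pi$, a reduced affinoid curve, and finitely many isolated points. The depths at $\overline\Q_p$-points are $2$, $1$ and $0$ respectively.

\begin{Cor}
For an analytic polyhedron $E\subseteq\OO_p^2$, the ring $\IntQ(E,\OO_p)$ is Noetherian if and only if the one-dimensional part of $E$ contains no point of $\overline\Q^{\,2}$ and each isolated point of $E$ has algebraically independent coordinates.
\end{Cor}

\begin{Ex}
Let $E=\{z\in\OO_p^3\mid z_1z_3=z_2z_3=0\}$, with model $\Z_p\langle X\rangle/(X_1X_3,X_2X_3)$. An admissible translate of $E$ gives an integrally closed Noetherian domain $R$ with $R/pR\cong\F_p[X]/(X_1X_3,X_2X_3)$. The two minimal primes of $pR$ have height one. So there are saturated chains of lengths $2$ and $3$ from $(0)$ to the maximal ideal at the origin, and $R$ is not catenary. The first normal noncatenary domains are due to Ogoma \cite{Ogoma}, and have the same configuration in their completion.
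\end{Ex}

\begin{Rem}\label{Cp}
By Lemma \ref{lift}(1) and Theorem \ref{C}(c), for large $n$ there is an integrally closed Noetherian domain $R$ between $\Zp[X]$ and $\Q[X]$ with $R/pR\cong\F_p(t)$. It admits no homomorphism to the valuation ring of $\C_p$, whose residue field is algebraic. So $R$ is not a ring of integer-valued polynomials on a subset of $\C_p^n$.
\end{Rem}

\section{Noetherian domains between $\Z[X]$ and $\Q[X]$}\label{global}

\subsection{The classification}

Every ring $R$ between $\Z[X]$ and $\Q[X]$ is the intersection of its localizations $R_{(p)}=R\otimes\Zp$. Conversely, let $R=\bigcap_pR_p$, where $\Zp[X]\subseteq R_p\subseteq\Q[X]$. Then $R_{(p)}=R_p$. Indeed, an element of $R_p$ has a multiple by an integer prime to $p$ which lies in $\Z[1/p][X]$, and this multiple lies in $R$.

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A} and the remarks just made, we may assume that $R=\bigcap_p\IntQ(E_p,\OO_p)$ with each $E_p$ admissible. The $E_p$ are determined by $R$. The ring $R$ is integrally closed, each $R_{(p)}$ is Noetherian, and $\widetilde E_p=\Spec R/pR$. We must show that $R$ is Noetherian if and only if $(\ast)$ holds.

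Suppose that $R$ is Noetherian, and let $g=(g_1,\dots,g_c)$ be as in $(\ast)$. The Koszul homology modules $H_i(g;R)$ with $i>0$ are finite over $R$ and vanish after tensoring with $\Q$. The same is true of the $\Z$-torsion submodule of $R/(g)$. So a single integer $N\neq0$ kills all of them. If $p\nmid N$, the long exact sequence for multiplication by $p$ gives $H_i(g;R/pR)=0$ for $i>0$. Hence $R/pR$ has depth at least $c$ at every prime containing $g$. This is $(\ast)$.

Now assume $(\ast)$. By Cohen's theorem it suffices to show that every prime $Q$ of $R$ is finitely generated. If $Q$ contains a prime number $p$, this holds because $R/pR$ is Noetherian. Otherwise $Q=\fq\cap R$ for a prime $\fq$ of $\Q[X]$.

Choose a finite free resolution of $\Q[X]/\fq$ with a free module of rank one in degree zero. After clearing denominators, it is obtained from a complex $F_\bullet$ over $\Z[X]$. Let $J_i\subseteq\Z[X]$ be the ideals of minors of $F_\bullet$ that occur in the acyclicity criterion. Each $J_i$ contains either a nonzero integer or $i$ elements forming a regular sequence in $\Q[X]$. By $(\ast)$, for almost all $p$ we have $\grade(J_i,R/pR)\geq i$ for all $i$. For these $p$, the complex $F_\bullet\otimes R/pR$ is acyclic.

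Write $H_0(F_\bullet\otimes R)=R/J$. Then $J$ is finitely generated, $J\subseteq Q$ and $J\Q[X]=\fq$. The exact sequence
$$H_1(F_\bullet\otimes R/pR)\longrightarrow R/J\xrightarrow{\ p\ }R/J$$
shows that $R/J$ has no $p$-torsion for almost all $p$. So the torsion group $Q/J$ has only finitely many nonzero $p$-primary parts. The $p$-primary part is $Q_{(p)}/J_{(p)}$. It is finite over the Noetherian ring $R_{(p)}$ and killed by a power of $p$, so it is finite over $R$. Hence $Q$ is finitely generated.

Finally, as in Theorem \ref{A}, the group $\Cl(R)$ is generated by the height-one primes containing a prime number, and the relations are the divisors of the prime numbers. This gives the stated direct sum.
\end{proof}

\begin{Ex}
The case $c=1$ of $(\ast)$ does not imply the others. Let $n=2$ and $a_p=\lfloor\log p\rfloor$, the sequence also used in \cite{CP}. Put
$$E_p=\{z\in\OO_p^2\mid z_2-a_pz_1\in p\OO_p\}.$$
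Then $R_{(p)}=\Zp[X_1,(X_2-a_pX_1)/p]$ is a polynomial ring.

Let $g\in\Z[X]$ be nonzero, and let $h$ be a nonzero homogeneous component of $g$. If $g\in pR$, then $p$ divides $h(1,a_p)$. For large $p$ we have $0<|h(1,a_p)|<p$. So $(\ast)$ holds for $c=1$, and $R$ is a Krull domain. However, $X_1$ and $X_2$ both lie in the height-one prime $(X_1)$ of $R/pR$ for every $p$. Thus $(\ast)$ fails for $c=2$, and $R$ is not Noetherian.
\end{Ex}

\subsection{Construction of domains with prescribed fibres}

\begin{Prop}\label{glue}
For each prime $p$, let $E_p\subseteq\OO_p^n$ be an admissible Runge set. There are $a_p\in\Z^n$ such that the sets $a_p+pE_p$ are admissible Runge sets, have the same models as the $E_p$, and satisfy $(\ast)$.
\end{Prop}
\begin{proof}
Enumerate the nonzero elements of $\Z[X]$ as $h_1,h_2,\dots$. Choose $b_k\in\Z^n$ such that $N_k=(h_1\cdots h_k)(b_k)\neq0$, with $N_0=1$. Let $k(p)$ be the largest $k\leq p$ with $p\nmid N_k$, and put $a_p=b_{k(p)}$. Then $k(p)\to\infty$. So each nonzero $g\in\Z[X]$ satisfies $p\nmid g(a_p)$ for almost all $p$.

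If $E_p$ comes from $(B,x)$, then $a_p+px$ is again a system of coordinates of $B$. This change affects neither term in \eqref{T}. Since $g(a_p+px)\equiv g(a_p)\pmod{pB}$, a given nonzero $g$ vanishes nowhere on the reduction of $a_p+pE_p$ for almost all $p$. This implies $(\ast)$.
\end{proof}

\begin{Thm}\label{fibres}
For each prime $p$, let $C_p$ be a regular $\F_p$-algebra, possibly zero. The following conditions are equivalent:
\begin{enumerate}
\item[\upshape(1)] for some $n$, there is an integrally closed Noetherian domain $R$ between $\Z[X]$ and $\Q[X]$ such that $R/pR\cong C_p$ for every $p$;
\item[\upshape(2)] the transcendence degrees of the $C_p$ are bounded.
\end{enumerate}
Such a ring $R$ is regular. It is a UFD if and only if every nonzero $C_p$ is a domain.
\end{Thm}
\begin{proof}
If (1) holds, the transcendence degrees are at most $n$, as in the proof of Theorem \ref{C}(c).

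Conversely, let $d$ be a bound. By Lemma \ref{lift}(1), $C_p=B_p/pB_p$ for a model $B_p$, and $\dim B_p\leq d+1$. Put $n=2m(d+1,d)+1$, which does not depend on $p$. By Theorem \ref{baire} and Theorem \ref{C}(b), each $B_p$ is the model of an admissible Runge set in $\OO_p^n$. Proposition \ref{glue} and Theorem \ref{B} produce $R$.

The last two assertions follow from Theorem \ref{A}(c) and the formula for $\Cl(R)$.
\end{proof}

\end{document}
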